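\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Tk}{{\mathcal T}}
\newcommand{\Sk}{{\mathcal S}}
\newcommand{\Ak}{{\mathcal A}}
\newcommand{\Fk}{{\mathcal F}}
\newcommand{\Yk}{{\mathcal Y}}
\newcommand{\Zk}{{\mathcal Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\stackrel{{\rm LD}}{\longrightarrow}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Pseudo-self-affine tilings with rotations in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a pseudo-self-affine tiling of $\R^d$ that has finite local
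complexity with respect to a group of isometries containing the
translations. We show that it is mutually locally derivable with a
self-affine tiling which has the same expansion and whose tiles are tame
balls. This covers pinwheel-like tilings in every dimension, and
repetitivity is not assumed. The growth rate of the tile boundaries under
inflation can be made arbitrarily close to the least possible one.
\end{abstract}

\maketitle

\section{Introduction}

In a {\em self-affine} tiling, an expanding linear map $\phi$ takes each
tile onto a union of tiles, in a way that depends only on the type of the
tile. A {\em pseudo-self-affine} tiling is only required to be recoverable
from its $\phi$-image by a local rule. E.~A.~Robinson, Jr.\ conjectured
that the two notions agree up to mutual local derivability.

Priebe Frank and Solomyak \cite{PrSo} proved this for similitudes of the
plane, with topological disks as tiles. Solomyak \cite{Sol} proved it for
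all $d$ and all $\phi$, with tiles that may be disconnected. Both theorems
concern repetitive, translationally finite tilings, and both replace
$\phi$ by a high power; see also \cite[\S5.5]{Survey}. Rand \cite{Rand}
extended the planar result to tilings, such as the pinwheel, whose tiles
occur in infinitely many orientations. Whether this can be done in higher
dimensions is asked in \cite[\S3]{Sol}.

We answer this question affirmatively, and remove the other restrictions
at the same time: the expansion is $\phi$ itself, the tiles are tame
balls, and the tiling need not be repetitive. Patches are allowed to have
symmetries. We also make the tile boundaries nearly as small as possible.

As in \cite{PrSo}, we redraw the boundaries at smaller and smaller scales.
This idea goes back to the Markov cell structures of Farrell and Jones
\cite{FJ}, which are also built for a power of the map. To avoid the power,
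we redraw only when an orbit of $\phi$ passes through a sparse set of
markers. The markers are obtained by the method of Bonatti--Crovisier
\cite{BC} and Gutman \cite{Gut}; see also \cite{Sz}. The other ingredient
is a decomposition into handles which can absorb any boundary of bounded
local complexity, and whose own local complexity does not depend on that
bound.

\section{Preliminaries}

Fix a subgroup $G_0$ of $O(d)$, not necessarily closed, and let
$G=\R^d\rtimes G_0$. Let $\phi$ be an expanding linear map with
$\phi G_0\phi^{-1}=G_0$, and write $g^\phi=\phi g\phi^{-1}$ for $g\in G$.
For instance, $G_0$ may be trivial and $\phi$ arbitrary, or $G_0$ may be
$O(d)$ or $SO(d)$ and $\phi$ any expanding similitude.

Let $\lam_{\min}$ and $\lam_{\max}$ be the least and greatest moduli of the
eigenvalues of $\phi$, and fix $\lam\in(1,\lam_{\min})$. We replace the norm
by $(\sum_{n\ge0}\lam^{2n}|\phi^{-n}x|^2)^{1/2}$. The new norm is Euclidean
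and $G_0$-invariant, and it satisfies $|\phi x|\ge\lam|x|$.

A {\em tile} is an element $T$ of a set on which $G$ acts. It has a compact
support $\supp(T)$, equal to the closure of its interior, and
$\supp(gT)=g\supp(T)$. Thus tiles may carry colors, or markings that move
with them. A {\em tiling} is a set of tiles whose supports cover $\R^d$ and
do not overlap, that is, have disjoint interiors. A {\em patch} is a finite
subset of a tiling. A tiling has {\em finite local complexity} (FLC) if, up
to $G$, it has finitely many tiles and finitely many patches of diameter
less than any given number. The group acts on the tiles of $\phi\Tk$ by
$g^\phi(\phi T)=\phi(gT)$.

\medskip

\noindent{\bf Notation.} $N_r(F)$ is the closed $r$-neighborhood of $F$, and
$[F]^{\Tk}$ is the set of tiles of $\Tk$ that meet $F$.

\begin{defi} (Compare \cite{BSJ}.)
$\Tk_2$ is {\em locally derivable} from $\Tk_1$ with radius $r$, written
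$\Tk_1\ld\Tk_2$, if for all $x\in\R^d$ and $g\in G$,
$$
g[N_r(x)]^{\Tk_1}=[N_r(gx)]^{\Tk_1}\ \Rightarrow\
g[x]^{\Tk_2}=[gx]^{\Tk_2}.
$$
If each tiling is locally derivable from the other, they are {\em mutually
locally derivable} (MLD).
\end{defi}

\begin{defi}\label{def-sa}
An FLC tiling $\Tk$ is {\em pseudo-self-affine} with expansion $\phi$ if
$\phi\Tk\ld\Tk$. It is {\em self-affine} with expansion $\phi$ if

{\bf (i)} for each $T\in\Tk$, the set $\phi\supp(T)$ is the support of a
patch $\omega(T)\subset\Tk$;

{\bf (ii)} $\omega(gT)=g^\phi\omega(T)$ whenever $g\in G$ and
$T,gT\in\Tk$.
\end{defi}

Let $\phi\Tk\ld\Tk$ with radius $r_0$. We call $g\in G$ an {\em $r$-match
at $x$} if $g[N_r(x)]^{\Tk}=[N_r(gx)]^{\Tk}$. Since
$\phi N_r(x)\supset N_{\lam r}(\phi x)$, for large $r$ we have
\begin{equation}\label{match}
g\ \text{is an $r$-match at $x$}\ \Rightarrow\
g^\phi\ \text{is a $(\lam r-r_0)$-match at $\phi x$},
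\end{equation}
and $\lam r-r_0\ge r$. A set, a colored complex, or a family of sets is
{\em local} if, for some $r$, every $r$-match $g$ at any point $x$ carries
the part of it within distance $1$ of $x$ onto the part within distance $1$
of $gx$. By FLC, a local and locally finite structure has only finitely many
configurations of each bounded size, up to $G$.

\medskip

\noindent{\bf Piecewise linear topology.} A {\em tame ball} is the image of
the closed unit ball under a homeomorphism of $\R^d$. Polyhedra are closed
and locally finite. The {\em carrier} of a point is the smallest cell
containing it. We use the following standard facts; see
\cite[Chapters 3 and 4]{RS}.
\begin{itemize}
\item[(PL1)] Dual cells in a triangulated PL manifold, with or without
boundary, are PL balls. A PL $d$-ball in $\R^d$ is tame. If a polyhedron in
$\R^d$ is a PL $d$-manifold, so is the closure of its complement.
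\item[(PL2)] If two PL $k$-balls meet in a $(k-1)$-ball lying in both
boundaries, their union is a PL ball.
\item[(PL3)] Let a polyhedron $X\subset\R^d$ be a PL $d$-manifold, and let
$B$ be a PL $d$-ball that meets $X$ in a $(d-1)$-ball lying in both
boundaries. Then a PL homeomorphism of $\R^d$, supported in any given
neighborhood of $B$, takes $X$ onto $X\cup B$.
\end{itemize}

\section{New results}

\begin{theorem}\label{main}
Let $\Tk$ be a tiling of $\R^d$ that is pseudo-self-affine with expansion
$\phi$, with respect to $G$. Then $\Tk$ is MLD with a tiling $\Tk'$ that is
self-affine with the same expansion $\phi$ and whose tile supports are tame
balls.
\end{theorem}

Repetitivity is preserved by local derivation, and a tiling that is
self-affine for $\phi$ is self-affine for all powers of $\phi$. So the main
theorem of \cite{Sol} follows from the case $G=\R^d$.

The next theorem concerns the size of the boundaries. Put
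$\beta=|\det\phi|/\lam_{\min}$.

\begin{theorem}\label{growth}
For each $\eps>0$, the tiling $\Tk'$ can be chosen so that, for every tile
support $A$, the boundary of $\phi^nA$ meets $O((\beta e^\eps)^n)$ tiles and
$$
\overline{\dim}_B\,\partial A\le
d-\frac{\log\lam_{\min}-\eps}{\log\lam_{\max}}.
$$
The rate $\beta$ is optimal: in any FLC tiling, the boundary of $\phi^nA$
meets at least $c\beta^n$ tiles, for some $c>0$.
\end{theorem}

In particular, when $\phi$ is a similitude, the dimension of the boundaries
can be made arbitrarily close to its least possible value $d-1$.

\medskip

\noindent{\bf Remark.} One cannot ask for polyhedral tiles. Take $G=\R^2$,
the tiling by unit squares, and multiplication by $2+i$ as $\phi$. A
polygonal $\Tk'$ would have a finite set of edge directions invariant under
an irrational rotation. We also make no claim that the tiles of $\Tk'$ meet
face to face.

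\section{Proof of Theorems \ref{main} and \ref{growth}}

\subsection{Reduction.}
It is enough to construct the supports.

\begin{lemma}\label{reduce}
Let $\Ak$ be a local, locally finite tiling by tame balls of bounded
diameter, such that $\phi A$ is a union of members of $\Ak$ for each
$A\in\Ak$. Then $\Ak$ is the set of supports of a tiling $\Tk'$ as in
Theorem~\ref{main}.
\end{lemma}

\begin{proof}
For large $r$, let $\Tk'$ consist of the pairs $(A,[N_r(A)]^{\Tk})$,
$A\in\Ak$, with $G$ acting on both entries. Then $\Tk\ld\Tk'$ since $\Ak$ is
local, and $\Tk'$ has FLC. The markings give $\Tk'\ld\Tk$. If $g$ takes a
tile of $\Tk'$ with support $A$ to a tile of $\Tk'$, then $g$ is an
$r$-match at every point of $A$. By (\ref{match}), $g^\phi$ is an $r$-match
at every point of $\phi A$. It therefore carries the members of $\Ak$ in
$\phi A$, with their markings, to those in $\phi gA$.
\end{proof}

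\subsection{Markers.}
The following proposition is proved in Section~\ref{sec-mark}. Its main
point is that the number $D=4d+5$ does not depend on $J$.

\begin{prop}\label{markers}
For every integer $J\ge1$ there are local closed sets $E,P\subset\R^d$ and
$\xi\in(0,1)$ such that $\phi P\subset P$, distinct points of $P$ are more
than $\xi$ apart, and $N_\xi(E)\cap N_\xi(P)=\emptyset$. Moreover, with
$P_0=P\setminus\phi P$ and $Y=E\cup P_0$:
\begin{itemize}
\item[(M1)] if $x\in N_\xi(E\cup P)$, then $\phi^jx\notin N_\xi(Y)$ for
$1\le j\le J$;
\item[(M2)] a segment $x,\phi x,\dots,\phi^nx$ that avoids $E$ has at most
$D$ terms in $N_\xi(Y)$;
\item[(M3)] for each $\eps>0$ there is $n$ such that every segment
$x,\phi x,\dots,\phi^nx$ meets $E\cup N_\eps(P)$.
\end{itemize}
\end{prop}

\subsection{Triangulations and handles.}
Let $K_0$ be the barycentric subdivision of the Vorono\"{\i} complex of the
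centroids of the tiles of $\Tk$. Color each vertex by the dimension of the
face it comes from. Then $K_0$ is local, and each $d$-simplex has one vertex
of each color $0,\dots,d$.

For a large integer $s$, cut each simplex of $K_0$ by the hyperplanes on
which a barycentric coordinate is a multiple of $1/s$. Let $K$ be the
barycentric subdivision of the result, colored in the same way. The colors
define a map $t$ from $\R^d$ to the standard simplex $\Sigma$, which is an
affine bijection on each $d$-simplex of $K$. The simplices of $K$ have
diameter at most $m={\rm const}/s$. The cuts are periodic, so the vertex
stars of $K$, magnified by $s$, belong up to isometry to a finite list
independent of $s$. In particular, a ball of radius $m$ meets at most $V$ of
the $d$-simplices, with $V$ independent of $s$.

The {\em standard handle} of a cell $\sigma$ in a convex cell complex is the
closed star of its barycenter in the second barycentric subdivision. We need
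handles with few flat pieces at any one place.

\begin{lemma}\label{handles}
For every $R\ge1$ there are a convex cell complex $Q$, subdividing the
$R$-th barycentric subdivision of $\Sigma$, and polyhedra
$H_\sigma\subset\Sigma$, $\sigma\in Q$, such that:

{\bf (i)} a PL homeomorphism of $\Sigma$ preserving each cell of $Q$ takes
every $H_\sigma$ onto the standard handle of $\sigma$;

{\bf (ii)} near any point of $\Sigma$, the points lying in more than one
$H_\sigma$ are covered by $d2^d$ hyperplanes.
\end{lemma}

The proof is in Section~\ref{sec-PL}. Pulling back by $t$, we obtain a
subdivision of $K$, still denoted $Q$, and a {\em handle}
$H_\sigma\subset\R^d$ for each of its cells. By (i), the handles are PL
balls that tile $\R^d$, and $H_\sigma$ lies in the open star of $\sigma$.
Two handles meet only if one cell is a face of the other. The handles of the
cells of a subcomplex cover a neighborhood of that subcomplex.

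We also need almost round polytopes. Fix $b$ so large that, for every
$p\in\R^d$, the convex hull $B'_p$ of the vertices of $K_0$ in $N_b(p)$
contains $N_{b/\sqrt\lam}(p)$. Let $\nu_0\ge Vd2^d$ be an upper bound for
the number of facets of these polytopes. It does not depend on $R$ or $s$.

Given $R$, there are $\theta,\delta\in(0,1)$, independent of $s$, with the
following properties. For each vertex $q$ of $K$ we have
$N_{2\theta m}(q)\subset H_q$. In any ball of radius $\delta m$, the
boundaries of the handles are covered by $\nu_0$ hyperplanes. Finally,
\begin{equation}\label{delta}
2\delta<\theta\min(\lam^{-1},1-\lam^{-1/2}).
\end{equation}
Let $B_p$ be the homothetic copy of $B'_p$, with center $p$, for which
\begin{equation}\label{round}
N_{\theta m/\lam}(p)\subset B_p\subset N_{\theta m/\sqrt\lam}(p);
\end{equation}
the ratio of the homothety is $\theta m/(b\sqrt\lam)$.

\subsection{Redrawing.}
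A {\em layering} is a finite sequence $\Sk$ of non-overlapping polyhedra,
called {\em layers}, which cover $\R^d$ and are the closures of their
interiors. Its {\em pieces} are the connected components of the layers. Its
{\em wall set} $W$ is the union of the boundaries of the layers. A union of
pieces is called {\em saturated}.

Let $Z$ be a subcomplex of $K$, and let $Z^*$ be the union of the
$d$-simplices that meet $Z$. We modify $\phi\Sk$ near $Z$ in two moves.

\smallskip

{\em Straightening.} Fix a linear order on the hyperplanes in the affine
span of $\Sigma$. For a simplex $\tau$ of $K$, let $\Phi(\tau)$ be the set
of those hyperplanes that meet $t(\phi W\cap\tau')$ in dimension $d-1$, for
some $d$-simplex $\tau'$ with $\tau\subset\tau'\subset Z^*$. Note that
$\Phi$ can only grow when we pass to a face. A hyperplane {\em crosses} a
simplex $\sigma\subset\tau$ if $t(\sigma)$ has vertices strictly on both
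sides of it.

Perform $R$ successive derived subdivisions of $K$, by the following rule.
Let $\sigma$ be a current simplex whose relative interior lies in that of
$\tau\in K$. If some member of $\Phi(\tau)$ crosses $\sigma$, take the first
one, and put the new vertex at the centroid of the section of $\sigma$ by
it. Otherwise put the new vertex at the barycenter. Let $h$ be the natural
simplicial isomorphism from the result to the $R$-th barycentric subdivision
of $K$. It preserves every simplex of $K$, and it is the identity outside
$N_{2m}(Z)$.

The next lemma is a quantitative form of the classical fact that any
subdivision is refined by an iterated derived subdivision.

\begin{lemma}\label{straight}
Let $\tau$ be a $d$-simplex of $K$. Suppose that $\phi W\cap N_m(\tau)$ is
covered by $\nu$ hyperplanes, and that $R\ge dV\nu$. Then
$h(\phi W)\cap\tau$ is covered by $\nu\,((d+1)!)^{dV\nu}$ hyperplanes. If
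$\tau\subset Z^*$, then every $d$-cell of $Q$ in $\tau$ lies in one layer of
$h\phi\Sk$.
\end{lemma}

\begin{proof}
Each face $\tau'$ of $\tau$ has $|\Phi(\tau')|\le V\nu$. Suppose that, in
one round, every simplex crossed by a hyperplane $\Pi$ receives its new
vertex on $\Pi$. Then $\Pi$ crosses no new simplex. Indeed, in a chain of
old simplices, those not crossed are faces of the largest such, and so lie
weakly on one side of $\Pi$. The others contribute vertices on $\Pi$.

We claim that after $iV\nu$ rounds no member of $\Phi(\tau')$ crosses a
simplex in $\tau'$, for any $i$-dimensional face $\tau'$. By induction, this
is true on $\partial\tau'$ after $(i-1)V\nu$ rounds. Each later round then
disposes of the first member of $\Phi(\tau')$ that still crosses a simplex
in $\tau'$. This proves the claim.

After $dV\nu$ rounds, all further vertices in $\tau$ are barycenters. So $h$
is affine on each of the $((d+1)!)^{dV\nu}$ $d$-simplices present at that
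time, which gives the first assertion. If $\tau\subset Z^*$, the interior of
each of these simplices meets $\phi W$ in dimension at most $d-2$. It is
therefore not disconnected by $\phi W$, and the second assertion follows.
\end{proof}

We say that $\Sk$ is {\em admissible} if the hypothesis of
Lemma~\ref{straight} holds for every $d$-simplex of $Z^*$. Assume this.

\smallskip

{\em Inserting handles.} Remove from the layers of $h\phi\Sk$ all handles
$H_\sigma$ with $\sigma\subset Z$, and take closures. Then append $d+1$ new
layers, the $i$-th being the union of these handles with $\dim\sigma=i$.
Call the result $\Sk^+$. Each inserted handle is a piece of $\Sk^+$.

For a cell $\sigma\subset Z$, take the last layer of $h\phi\Sk$ that
contains $\sigma$. Its piece containing $\sigma$ is the {\em parent} of
$\sigma$. The {\em successor} of a saturated set $X$ is
$$
X^+=\overline{h\phi X\setminus\textstyle\bigcup_{\sigma\subset Z}H_\sigma}
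\ \cup\ \bigcup\{H_\sigma:\ \sigma\subset Z\text{ has its parent in }h\phi X\}.
$$
It is saturated for $\Sk^+$. The map $X\mapsto X^+$ preserves unions and
closures of complements, and $X^+\subset N_{2m}(\phi X)$. Put
$$
a=4d+4,\qquad L=2a/(\lam-1).
$$

\begin{lemma}\label{homeo}
If $X$ is a saturated PL $d$-ball, then $X^+=\psi(\phi X)$ for a PL
homeomorphism $\psi$ of $\R^d$ with the following properties. It is the
identity outside $N_{3m}(Z)$, it moves points by at most $am$, and
$\psi^{-1}$ is $C_1$-Lipschitz. The constant $C_1\ge1$ depends on $R$, but
not on $s$, $Z$, $\Sk$ or $X$.
\end{lemma}

This is also proved in Section~\ref{sec-PL}. The homeomorphism $\psi$ need
not respect any symmetries. The construction of $\Sk^+$ and $X^+$, on the
other hand, uses no choices beyond those fixed in $\Sigma$. Inspecting it,
we find:
\begin{itemize}
\item[$(*)$] The germs at $y$ of $X^+$ and of the layers of $\Sk^+$, in
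their order, are determined by the corresponding germs of $\phi X$ and
$\phi\Sk$ at the points of $N_{am}(y)$, together with $K$ and $Z$ there. The
rule commutes with isometries. If $y\notin N_{3m}(Z)$, the germs at $y$ are
those of $\phi X$ and $\phi\Sk$.
\end{itemize}
Layers with empty germ are disregarded here.

\subsection{Iterating the construction.}
We now fix the parameters, and their order matters. Put
$$
F(\nu)=\nu_0+V\nu\,((d+1)!)^{dV\nu},\qquad
\nu_*=F^{D}(\nu_0),\qquad R=dV\nu_*,
$$
where $F^D$ is the $D$-th iterate. This determines $\theta$, $\delta$ and
$C_1$. Next choose $J$ with
\begin{equation}\label{J}
\lam^J>C_1,\qquad \lam^J\delta\ge L+3,
\end{equation}
and take $E,P,\xi$ from Proposition~\ref{markers}. Finally, choose $s$ so
that
\begin{equation}\label{small}
(L+a+4)\|\phi\|^Jm<\xi/4
\end{equation}
and every $p\in P$ is within $\theta m$ of a vertex $q(p)$ of $K$. This is
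possible by Dirichlet's approximation theorem, because the barycentric
coordinates in $K_0$ of the points of $P$ take finitely many values.

Let $Z$ consist of the $d$-simplices of $K$ that meet $N_{\xi/2}(E)$, with
their faces, and the vertices $q(p)$ for $p\in P_0$. Then
$Z\subset N_{\xi/2+m}(Y)$.

For $n<0$, let $\Sk_n$ be the layering with the single layer $\R^d$. For
$n\ge0$, obtain $\Sk_n$ from $\Sk_{n-1}^+$ by cutting out the polytopes
$B_p$, $p\in P$, and appending their union as the last layer. Let $W_n$ be
the wall set of $\Sk_n$.

\begin{lemma}\label{complexity}
For every $n\ge0$:

{\bf (i)} $\Sk_{n-1}$ is admissible;

{\bf (ii)} for $p\in P$, the ball $N_{\theta m}(p)$ lies in one piece of
$\Sk_{n-1}^+$;

{\bf (iii)} $W_n\cap N_{\delta m}(x)$ is covered by $\nu_*$ hyperplanes, for
all $x$.
\end{lemma}

\begin{proof}
Let $c_n(x)$ be the number of terms of $x,\phi^{-1}x,\dots,\phi^{-n}x$ that
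lie in $N_\xi(Y)$ and precede every term lying in $E$. Put $c_n(x)=0$ for
$n<0$. By (M2), $c_n(x)\le D$. We argue by induction on $n$, proving (iii)
with the sharper bound $F^{c_n(x)}(\nu_0)$.

Let $x\in N_\xi(Y)$. By (M1), the points $\phi^{-j}x$, $1\le j\le J$, lie
outside $N_\xi(E\cup P)$. So the preceding steps act near these points by
$\phi$ alone, and
$$
\phi W_{n-1}\cap N_{3m}(x)=\phi^JW_{n-J}\cap N_{3m}(x).
$$
By (\ref{J}) we have $\phi^{-J}N_{3m}(x)\subset N_{\delta m}(\phi^{-J}x)$.
Hence this set is covered by
$$
\nu=F^{c_{n-J}(\phi^{-J}x)}(\nu_0)\le\nu_*
$$
hyperplanes. Since $Z^*\subset N_\xi(Y)$, this proves (i).

If $p\in P_0$, then $N_{\theta m}(p)\subset H_{q(p)}$. If $p=\phi p'$ with
$p'\in P$, then $p\notin N_\xi(Y)$, and $N_{\theta m}(p)\subset\phi B_{p'}$
by (\ref{round}). Here $B_{p'}$ is a piece of $\Sk_{n-1}$, unless $n=0$, in
which case $\phi\Sk_{n-1}$ has no walls. This proves (ii).

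For (iii), suppose first that $N_{\delta m}(x)$ meets some $B_p$. By (ii)
and (\ref{delta}), it meets no wall other than $\partial B_p$, so $\nu_0$
hyperplanes suffice. Otherwise there are three cases.
\begin{itemize}
\item If $x\in E$, the ball lies in $Z$. Its walls are boundaries of
handles, and $\nu_0$ hyperplanes suffice.
\item If $x\notin N_\xi(Y)$, its walls are those of $\phi W_{n-1}$, and
$c_n(x)=c_{n-1}(\phi^{-1}x)$.
\item If $x\in N_\xi(Y)\setminus E$, its walls lie in $h(\phi W_{n-1})$ and
in the boundaries of handles. By Lemma~\ref{straight} they are covered by
$F(\nu)$ hyperplanes, and $c_n(x)=1+c_{n-J}(\phi^{-J}x)$.
\end{itemize}
In each case the required bound follows.
\end{proof}

By (ii), the successor of a saturated set of $\Sk_{n-1}$ is saturated for
$\Sk_n$. So a saturated set $X$ of $\Sk_n$ has successors $X_0=X$,
$X_k=X_{k-1}^+$, with $X_k$ saturated for $\Sk_{n+k}$. Summing a geometric
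series gives
\begin{equation}\label{near}
X_k\subset\phi^kN_{Lm}(X).
\end{equation}

\subsection{Passing to the limit.}
Let $X$ be a saturated PL ball of $\Sk_n$. Lemma~\ref{homeo} gives
homeomorphisms $\psi_k$ with $X_k=\psi_k\phi X_{k-1}$. For $x\in\R^d$, put
$x_0=x$, $x_k=\psi_k(\phi x_{k-1})$ and $\Psi_k(x)=\phi^{-k}x_k$.

\begin{lemma}\label{limit}
The maps $\Psi_k$ converge uniformly to a homeomorphism $\Psi$ of $\R^d$,
and
\begin{equation}\label{shadow}
|\phi^k\Psi(x)-x_k|\le Lm .
\end{equation}
Consequently $\phi^{-k}X_k$ converges in the Hausdorff metric to the tame
ball $\Psi(X)$.
\end{lemma}

\begin{proof}
Uniform convergence and (\ref{shadow}) follow from
$|x_k-\phi x_{k-1}|\le am$. Suppose that $\psi_k$ is not the identity near
$\phi x_{k-1}$. Then $x_k\in N_{3m}(Z)$, so $\phi^k\Psi(x)\in N_\xi(Y)$. By
(M1), two such indices $k$ differ by more than $J$.

It follows that the map $x_k\mapsto x$ is locally, hence globally, Lipschitz
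with constant $\lam^{-k}C_1^{1+k/J}$. This tends to $0$ by (\ref{J}). If
$\Psi(x)=\Psi(y)$, then $|x_k-y_k|\le2Lm$ for all $k$, so $x=y$. Thus $\Psi$
is a continuous injection at bounded distance from the identity. It is
closed, and it is open by invariance of domain, so it is a homeomorphism.
\end{proof}

The {\em inner pieces} are the polytopes $B_p$, $p\in P$, and the handles
that meet $N_{\xi/4}(E)$. They form a local family. An inner piece $I$ is a
piece of every $\Sk_n$, $n\ge0$. Moreover, the ordered germs of $\Sk_n$ at
the points of $N_{\delta m}(I)$ do not depend on $n$. For a handle they are
the germs of the handles, in order of dimension. For $B_p$ they are the
germs of the outside of $B_p$ and of $B_p$, in this order. We now show that
the future of $I$ does not depend on $n$ either.

\begin{lemma}\label{indep}
For $r$ large enough the following holds. Let $I$ be an inner piece, and let
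$g$ be an $r$-match at every point of $N_1(I)$. Let $I_k$ be the successors
of $I$ as a piece of $\Sk_n$, and $I_k'$ those of $gI$ as a piece of
$\Sk_{n'}$, where $n,n'\ge0$. Then $I'_k=g_kI_k$, where
$g_k=\phi^kg\phi^{-k}$.
\end{lemma}

\begin{proof}
By (\ref{match}), $g_k$ is an $r$-match at every point of $\phi^kN_1(I)$.
The sets $E$, $P$, the complex $K$ and the polytopes $B_p$ are local. So for
$r$ large and $k\ge1$, the map $g_k$ respects $K$, $Z$ and the $B_p$ within
distance $1$ of $\phi^kN_1(I)$. For $P_0$ we use the matches at both times
$k-1$ and $k$.

Say that there is {\em agreement} on a set at time $k$ if, at each of its
points, $g_k$ carries the ordered germs of $\Sk_{n+k}$ to those of
$\Sk_{n'+k}$. At time $0$ there is agreement on $N_{\delta m}(I)$. For
$1\le k\le J$, the set $\phi^kN_{\delta m}(I)$ misses $N_\xi(Y)$, by (M1).
So there is agreement on this set, $I_k=\phi^kI$, and $I'_k=g_kI_k$. By
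(\ref{J}), at time $J$ there is agreement on $N_{Lm}(I_J)$.

Suppose now that $I'_k=g_kI_k$, with agreement on $N_{Lm}(I_k)$. By
(\ref{near}) this set lies in $\phi^kN_1(I)$. Its $\phi$-image contains
$N_{\lam Lm}(\phi I_k)$, and $\lam L-a=L+a$. So $(*)$ gives agreement at
time $k+1$ on $N_{(L+a)m}(\phi I_k)$. This set contains $N_{Lm}(I_{k+1})$,
and also $g_{k+1}^{-1}I'_{k+1}$. By $(*)$ again, $I'_{k+1}=g_{k+1}I_{k+1}$.
\end{proof}

Taking $g$ to be the identity, we see that the tame ball
$\widehat I=\lim\phi^{-k}I_k$ depends only on $I$. It lies in $N_{Lm}(I)$,
and the lemma shows that the family of all $\widehat I$ is local.

\subsection{The self-affine tiling.}
Let $\Fk$ be the family of all sets $\phi^{-n}\widehat I$, where $I$ is an
inner piece and $n\ge0$. We call $n$ the {\em level}.

\begin{lemma}\label{laminar}
{\bf (i)} If $n\le n'$, then $\phi^{-n'}\widehat{I'}$ either lies in
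$\phi^{-n}\widehat I$ or does not overlap it.

{\bf (ii)} For some $n_1$, the members of $\Fk$ of level at most $n_1$ cover
$\R^d$.
\end{lemma}

\begin{proof}
(i) Regard $I$ as a piece of $\Sk_n$ and $I'$ as a piece of $\Sk_{n'}$. The
set $I_{n'-n}$ is saturated for $\Sk_{n'}$. So $I'$ lies in it or in the
closure of its complement, and the same alternative holds for all
successors. Now let $k\to\infty$, using the maps $\Psi_k$ associated with
$I$. They converge uniformly to a homeomorphism, which gives the claim.

(ii) By (M3), it is enough to show that every $y\in E\cup N_{\delta m}(P)$
lies in some $\widehat I$.

Let $y\in E$. For each $k$, the point $\phi^ky$ lies in the $k$-th successor
of a piece of $\Sk_0$. By (\ref{near}) this piece meets $N_{Lm}(y)$, so it
is one of finitely many inner handles. Some handle $I$ occurs for infinitely
many $k$, and then $y\in\widehat I$.

Let $y\in N_{\delta m}(p)$ with $p\in P$. Take $\Psi$ for $X=B_p$, and write
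$y=\Psi(x)$. By (M1), $\phi^ky\notin N_\xi(Y)$ for $1\le k\le J$. As in the
proof of Lemma~\ref{limit}, this gives $x_J=\phi^Jx$. By (\ref{shadow}) and
(\ref{J}), $|x-y|\le\lam^{-J}Lm\le\delta m$. So $x\in B_p$ by (\ref{delta})
and (\ref{round}), and $y\in\widehat{B_p}$.
\end{proof}

{\em Conclusion of the proof of Theorem~\ref{main}.} The members of $\Fk$ of
level at most $n_1$ form a locally finite cover. Every other member overlaps
one of them, and hence lies in it. So the maximal members of $\Fk$ are the
maximal members of this cover. They form a locally finite tiling $\Ak$ by
tame balls of bounded diameter. It is local, by (\ref{match}) and
Lemma~\ref{indep}.

The tiling $\phi^{-1}\Ak$ also consists of members of $\Fk$. If one of them
overlaps $A\in\Ak$, then it lies in $A$, by Lemma~\ref{laminar}(i) and the
maximality of $A$. Thus $\phi A$ is a union of members of $\Ak$, and
Lemma~\ref{reduce} applies. \qed

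\subsection{Proof of Theorem~\ref{growth}.}
Let $I$ be an inner piece, and let $b_k$ be the least number of balls of
radius $m$ that cover $\partial I_k$. Let $\gamma_j$ be the norm of $\phi^j$
on the $(d-1)$-st exterior power of $\R^d$. The spectral radius of $\phi$
there is $\beta$, so $\gamma_j\le C_\eps(\beta e^{\eps/2})^j$. Below, $C$
denotes constants independent of $J$ and $s$.

By Lemma~\ref{complexity}(iii), the part of $\partial I_k$ in a ball
$N_m(x)$ lies in $C$ hyperplanes. Its $\phi^j$-image is therefore covered by
$C\gamma_j$ balls of radius $m$. Follow this part through the next $J$
steps. By (\ref{small}) and (M1), at most one of the homeomorphisms $\psi$
acts on it, say at step $j$. That homeomorphism moves points by at most
$am$, so just after step $j$ the image is still covered by $C\gamma_j$
balls. In each of them it again lies in $C$ hyperplanes. Hence
$$
b_{k+J}\le C\max_{0\le j\le J}\gamma_j\gamma_{J-j}\;b_k
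\le CC_\eps^2(\beta e^{\eps/2})^Jb_k .
$$
We add to (\ref{J}) the requirement $CC_\eps^2\le e^{\eps J/2}$. Since also
$b_{k+1}\le Cb_k$, we get $b_k=O((\beta e^\eps)^k)$. By (\ref{shadow}),
$\phi^k\partial\widehat I\subset N_{Lm}(\partial I_k)$, and the first
assertion follows.

Thus $\partial A$ is covered by $O((\beta e^\eps)^n)$ images of unit balls
under $\phi^{-n}$. Each of these is covered by
$O(\|\phi^n\|^d/|\det\phi|^n)$ balls of radius $\|\phi^n\|^{-1}$. This gives
the bound on the box dimension.

For the lower bound, let $B$ be a ball in $A$, and project orthogonally
along the shortest axis of the ellipsoid $\phi^nB$. The projection of
$\partial(\phi^nA)$ contains that of $\phi^nB$. The least singular value of
$\phi^n$ is at most $\lam_{\min}^n$, so this projection has $(d-1)$-volume
at least ${\rm const}\cdot\beta^n$. The tiles have bounded diameter, and the
claim follows. \qed

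\section{Proof of Proposition~\ref{markers}}\label{sec-mark}

We first pass to a compact complex of the Anderson--Putnam type \cite{AP}.
Fix a large $r$. Call simplices $\sigma,\sigma'$ of $K_0$ equivalent if
$g\sigma=\sigma'$ for some $g$ that is an $r$-match at every point of
$\sigma$. Such a $g$ preserves colors and induces equivalences of faces.
Identifying equivalent simplices gives a finite $d$-dimensional complex
$\Gamma$ and a uniformly continuous surjection $\pi:\R^d\to\Gamma$.

Let $c_0$ bound the diameters of the simplices of $K_0$. If
$\pi(x)=\pi(y)$, some $r$-match at $x$ takes $x$ to $y$. Conversely, if an
$(r+c_0)$-match at $x$ takes $x$ to $y$, then $\pi(x)=\pi(y)$. So
$\pi$-preimages are local. By (\ref{match}), for large $r$ there is a map
$f:\Gamma\to\Gamma$ with $f\pi=\pi\phi$. It is PL and finite-to-one, so
taking preimages does not raise the dimension of a polyhedron. Each $f^j$ is
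affine and expanding on the open cells of a finite subdivision, so it has
finitely many fixed points.

Put $M=(d+1)(2J+1)-1$. Let $P$ be the $\pi$-preimage of the set of periodic
points of $f$ of period at most $2M$. Then $\phi P\subset P$. Choose
$\eta_0>0$ so that distinct points of $P$ are more than $2\eta_0$ apart, and
so that $|x-p|\le\eta_0$ with $p\in P$ forces $p$ to lie in the
$K_0$-carrier of $x$. The function $u(x)=\min(\eta_0,\dist(x,P))$ then
descends to a continuous function on $\Gamma$. Put $\eta=\eta_0/\|\phi\|$.
If $p\in P$ and $|x-p|<\eta$, then
\begin{equation}\label{escape}
u(\phi x)=|\phi x-\phi p|\ge\lam u(x).
\end{equation}

The next lemma adapts the argument of \cite[\S6]{Gut} to our non-invertible
map.

\begin{lemma}\label{tower}
There are an integer $k_0>M+J$ and a compact set $U_0\subset\Gamma$ such
that $E=\pi^{-1}U_0$ satisfies:

{\bf (i)} $E\cap\phi^{-j}E=\emptyset$ for $1\le j\le J$;

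{\bf (ii)} if $u(\phi^{k_0}x)\ge\eta$, then $\phi^jx\in E$ for some
$0\le j\le M$;

{\bf (iii)} if $x\in E$, then $u(\phi^{k_0-j}x)>\eta/\lam$ for some
$0\le j\le M$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the compact space of two-sided orbits $y=(y_n)$ of $f$, with
the shift $S$. Let $O=\{y:u(y_0)>\eta/\lam\}$. No point of $O$ has period at
most $2M$. So the compact set $\{y:u(y_0)\ge\eta\}$ is covered by finitely
many compact sets $\Omega_l$, with open neighborhoods $O_l\subset O$ such
that
\begin{equation}\label{noreturn}
O_l\cap S^jO_l=\emptyset\quad\text{for }0<|j|\le2M .
\end{equation}

A {\em block} is a set $\{y:\chi(y_{-k})\ge c\}$, where $\chi$ is a PL
function on $\Gamma$. Its {\em rim} is $\{y:\chi(y_{-k})=c\}$, and the rest
of it is its {\em open part}. Every point lies in the open parts of
arbitrarily small blocks. We construct a finite family of blocks, with union
$U$, such that:
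\begin{itemize}
\item[(a)] $U\cap S^{-j}U=\emptyset$ for $1\le j\le J$, and
$U\subset\bigcup_{j=0}^MS^jO$;
\item[(b)] for distinct $j_1,\dots,j_i\in[0,M]$, the condition that
$S^{j_1}y,\dots,S^{j_i}y$ all lie on rims confines $y_{-k}$, for all large
$k$, to a polyhedron of dimension at most $d-i$;
\item[(c)] each $\Omega_l$ lies in $\bigcup_{j=0}^MS^{-j}U$.
\end{itemize}
Start with the empty family, and add blocks so as to obtain (c) for one $l$
at a time.

Let $\Omega'$ be the compact set of $y\in\Omega_l$ for which
$y,\dots,S^My$ avoid the open parts of the existing blocks. By (b), at most
$d$ of these points lie in $U$. Divide $[0,M]$ into $d+1$ intervals of
$2J+1$ integers. One of them contains no visit of $y$ to $U$; let $e$ be its
midpoint. Choose a block in $S^eO_l$ whose open part contains $S^ey$, so
small that its images under $S^j$, $|j|\le J$, miss $U$. By compactness,
finitely many such blocks give (c) on $\Omega'$, even if only their open
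parts are used.

Property (a) survives. Indeed, suppose that $S^j$, $1\le j\le J$, takes a
point of a new block in $S^eO_l$ into a new block in $S^{e'}O_l$. Then
$j=e'-e$ by (\ref{noreturn}). This is impossible, because $e'-e$ is a
multiple of $2J+1$.

To keep (b), add the new blocks one by one, each time raising the level $c$
slightly. This preserves (a) and (c). By (\ref{noreturn}), a new block
contains at most one of $y,\dots,S^My$. So we only need the new rim to lower
the dimension of each of finitely many polyhedra given by (b) for the
earlier blocks. All but finitely many levels of a PL function do this.

For large $k_0$ we can write $U=\{y:y_{-k_0}\in U_0\}$ with $U_0$ compact.
Apply (a) and (c) to the orbits $y_n=\pi(\phi^{n+k_0}x)$.
\end{proof}

{\em Proof of Proposition~\ref{markers}.} Since $\Gamma$ is compact,
statements (i) and (iii) remain true with $N_\xi(E)$ in place of $E$, if
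$\xi$ is small. We also require $\xi\|\phi\|^{k_0+J}<\eta/\lam$.

Suppose that $x\in N_\xi(P)$, and let $0\le j\le J$. Then
$u(\phi^{i}x)<\eta/\lam$ for $0\le i\le k_0+J$. By (iii),
$\phi^jx\notin N_\xi(E)$. If $j\ge1$, the point $\phi^jx$ is within $\eta$
of $\phi P$, so it is not in $N_\xi(P_0)$. Similarly, $x\in N_\xi(E)$ and
$\phi^jx\in N_\xi(P)$ would contradict (iii), since $k_0-M>J$. Together with
(i), this proves (M1) and the disjointness of $N_\xi(E)$ and $N_\xi(P)$.

For (M2), suppose that $x\in N_\xi(E)$. By (iii) and (\ref{escape}),
$u(\phi^{k_0+i}x)\ge\eta$ for some $-M\le i\le1$. By (ii), the orbit of $x$
visits $E$ at a time in $[-M,M+1]$. So, in a segment that avoids $E$, every
visit to $N_\xi(E)$ is among the first $M+1$ or the last $M+1$ terms. These
visits are more than $J$ apart, so there are at most $4(d+1)$ of them.

Such a segment visits $N_\xi(P_0)$ at most once. Indeed, suppose that $x$
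and $\phi^kx$ lie in $N_\xi(P_0)$, with $k>0$, and let $p$ be the point of
$P$ nearest to $x$. If $u(\phi^jx)<\eta$ for all $0\le j<k$, then by
(\ref{escape}) the point of $P$ nearest to $\phi^kx$ is
$\phi^kp\notin P_0$, a contradiction. So $u(\phi^jx)\ge\eta$ for some
$0\le j<k$, and $j>k_0$ by the choice of $\xi$. Now (ii) gives a visit to
$E$ at a time in $[j-k_0,j-k_0+M]\subset(0,k)$. This proves (M2).

Finally, suppose that $x,\dots,\phi^nx$ avoid $E$. By (ii),
$u(\phi^{k_0+i}x)<\eta$ for $0\le i\le n-M$. Then (\ref{escape}) gives
$u(\phi^{k_0}x)<\eta\lam^{M-n}$, and (M3) follows. \qed

\section{Proofs of Lemmas \ref{handles} and \ref{homeo}}\label{sec-PL}

{\em Proof of Lemma~\ref{handles}.} Cut $\Sigma$ by all the hyperplanes
spanned by $(d-1)$-simplices of its $R$-th barycentric subdivision, and let
$Q$ be the resulting complex. For a cell $\sigma$ of dimension $i$, choose
$d-i$ of these hyperplanes $\{\ell_j=0\}$ whose intersection is the affine
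span of $\sigma$. Put $f_\sigma=\sum_j|\ell_j|$. This function is affine on
every cell. On a cell containing $\sigma$, it vanishes exactly on $\sigma$.
Each of its positive level sets is covered by $2^d$ hyperplanes.

Choose $\eps_0>\eps_1>\dots>\eps_d>0$ in turn, each sufficiently small in
terms of the preceding ones, and write $\eps_\sigma=\eps_{\dim\sigma}$. By
compactness we may assume the following. If $\sigma,\upsilon$ are
incomparable faces of a cell $\tau$, and $x\in\tau$, then
\begin{equation}\label{sep}
f_\sigma(x)\le\eps_\sigma,\ f_\upsilon(x)\le\eps_\upsilon\ \Rightarrow\
\sigma\cap\upsilon\ne\emptyset\ \text{ and }\
f_{\sigma\cap\upsilon}(x)<\eps_{\sigma\cap\upsilon}.
\end{equation}

For $x\in\tau$, let $c(x)$ be the set of faces $\sigma$ of $\tau$ such that
$f_\sigma(x)\le\eps_\sigma$, and $f_\upsilon(x)\ge\eps_\upsilon$ for all
faces $\upsilon$ of $\tau$ of smaller dimension. By (\ref{sep}), $c(x)$ is a
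chain of faces of the carrier of $x$, and it does not depend on $\tau$. Its
largest member is the face of least dimension with
$f_\sigma(x)<\eps_\sigma$. The other members satisfy
$f_\sigma(x)=\eps_\sigma$. Put $H_\sigma=\{x:\sigma\in c(x)\}$. These sets
are closed, so $c(y)\subset c(x)$ for $y$ near $x$. This proves (ii).

Let $c=(\sigma_0<\dots<\sigma_k)$ be a chain of faces of $\tau$. In the
relative interior of $\tau$, the condition $c(x)=c$ is given by strict
affine inequalities and the $k$ equations $f_{\sigma_j}=\eps_{\sigma_j}$,
$j<k$. The first $j$ equations are independent already on $\sigma_j$, since
each $f_{\sigma_i}$ vanishes on $\sigma_i$ but not on $\sigma_{i+1}$.

This system has a solution. Start at the barycenter of $\sigma_0$. For
$j=0,\dots,k-1$, move from $\sigma_j$ into the relative interior of
$\sigma_{j+1}$, keeping the earlier equations, until
$f_{\sigma_j}=\eps_{\sigma_j}$. At the end, move slightly into the relative
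interior of $\tau$. The move out of $\sigma_j$ has length
$O(\eps_{\sigma_j})$, so the inequalities hold when the $\eps_i$ decrease
fast enough.

Write $H_c=\bigcap_{\sigma\in c}H_\sigma$. We have shown that $\tau\cap H_c$
is a convex polytope of dimension $\dim\tau-k$. Its boundary is the union of
the other sets $\tau'\cap H_{c'}$ with $\tau'\le\tau$ and $c'\supset c$. The
same is true for the standard handles, with PL balls in place of polytopes.
We obtain the homeomorphism in (i) by induction on the dimension of these
balls, extending from their boundaries. \qed

\medskip

{\em Proof of Lemma~\ref{homeo}.} The map $h$ moves points by at most $m$.
Its inverse is affine on each simplex of the $R$-th barycentric subdivision
of $K$, and takes that simplex to a set of diameter at most $m$. So $h^{-1}$
has a Lipschitz constant that depends on $R$ but not on $s$. It remains to
carry $X'=h\phi X$ onto $X^+$.

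Let $X''$ be the closure of the complement of $X'$. Both are PL manifolds,
and in the interior of $Z^*$ they are unions of cells of $Q$. If a cell
$\sigma\subset Z$ does not lie in $\partial X'$, then $H_\sigma$ and the
parent of $\sigma$ lie on the same side of $\partial X'$. So only the set
$\Zk$ of cells in $Z\cap\partial X'$ matters.

Let $c$ be a nonempty chain in $\Zk$, and put $e=d+1-|c|$. By
Lemma~\ref{handles}(i), the sets $H_c\cap X'$, $H_c\cap X''$ and
$H_c\cap\partial X'$ are dual cells in these three manifolds. By (PL1), they
are PL balls of dimensions $e$, $e$ and $e-1$. We claim that for every
$\Yk\subset\Zk\setminus c$, the set
$$
\Delta(c,\Yk)=(H_c\cap\partial X')\cup
\bigcup_{\sigma\in\Yk}(H_c\cap H_\sigma\cap X'')
$$
is an $(e-1)$-ball in the boundary of $H_c\cap X''$.

Only the finitely many $\sigma$ for which $c\cup\{\sigma\}$ is a chain
contribute, and there are none if $e=1$. We use induction on $e$, and then
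on the number of contributing cells. Adding $\sigma$ to $\Yk$ attaches the
$(e-1)$-ball $H_{c\cup\{\sigma\}}\cap X''$ along
$\Delta(c\cup\{\sigma\},\Yk)$, which is an $(e-2)$-ball. The two
$(e-1)$-balls lie in the same sphere and do not overlap, so (PL2) applies.
This proves the claim. It holds equally with $X'$ in place of $X''$.

First attach to $X'$ the balls $H_\sigma\cap X''$, for those $\sigma\in\Zk$
whose parent lies in $X'$. Each one meets the manifold built so far in a set
$\Delta(\{\sigma\},\Yk)$, so (PL3) applies. Then, in the same way, attach
the balls $H_\sigma\cap X'$ for the remaining $\sigma\in\Zk$ to the closure
of the complement. These moves take $X'$ onto $X^+$.

Fix, by pulling back from $\Sigma$, a neighborhood of each $H_\sigma$ in the
open star of $\sigma$, so that cells of equal dimension have disjoint
neighborhoods. We support the move for $\sigma$ in this neighborhood. Moves
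for cells of equal dimension can then be made simultaneously, so there are
$2d$ rounds. Each round is supported in $Z^*$ and moves points by at most
$2m$.

In the neighborhood of $H_\sigma$, the current manifold is a union of sets
$\tau\cap H_c$. After magnification by $s$ there are only finitely many such
configurations up to isometry, and the list does not depend on $s$. Fix one
PL homeomorphism for each configuration. The Lipschitz constants of the
inverses of the rounds are then bounded independently of $s$. We take for
$\psi$ the map $h$ followed by the $2d$ rounds. \qed

\begin{thebibliography}{99}

\bibitem{AP} J. E. Anderson and I. F. Putnam, Topological invariants for
substitution tilings and their associated $C^*$-algebras, {\em Ergodic
Theory Dynam.\ Systems} {\bf 18} (1998), 509--537.

\bibitem{BSJ} M. Baake, M. Schlottmann, and P. D. Jarvis, Quasiperiodic
tilings with tenfold symmetry and equivalence with respect to local
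derivability, {\em J.\ Phys.\ A} {\bf 24} (1991), 4637--4654.

\bibitem{BC} C. Bonatti and S. Crovisier, R\'ecurrence et g\'en\'ericit\'e,
{\em Invent.\ Math.} {\bf 158} (2004), 33--104.

\bibitem{FJ} F. T. Farrell and L. E. Jones, Markov cell structures for
expanding maps in dimension two, {\em Trans.\ Amer.\ Math.\ Soc.} {\bf 255}
(1979), 315--327.

\bibitem{Gut} Y. Gutman, Mean dimension and Jaworski-type theorems,
{\em Proc.\ London Math.\ Soc.} {\bf 111} (2015), 831--850.

\bibitem{PrSo} N. M. Priebe and B. Solomyak, Characterization of planar
pseudo-self-similar tilings, {\em Discrete Comput.\ Geom.} {\bf 26} (2001),
289--306.

\bibitem{Rand} B. Rand, Equivalence of self-similar and pseudo-self-similar
tiling spaces in $\R^2$, {\em Discrete Comput.\ Geom.} {\bf 46} (2011),
1--28.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, {\em Introduction to
piecewise-linear topology}, Springer, 1972.

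\bibitem{Sol} B. Solomyak, Pseudo-self-affine tilings in $\R^d$,
arXiv:math/0510014.

\bibitem{Survey} B. Solomyak, Delone sets and dynamical systems,
arXiv:1802.02370.

\bibitem{Sz} G. Szab\'o, The Rokhlin dimension of topological
$\Z^m$-actions, {\em Proc.\ London Math.\ Soc.} {\bf 110} (2015), 673--694.

\end{thebibliography}

\end{document}
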